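\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[ruled,noline,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\leg}{\chi_{\mathrm{leg}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Legitimate colorings of projective spaces and symmetric designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coloring of the points of a design is legitimate if every block is determined by the numbers of its points of each color. For large projective planes the least possible number of colors is known to be five or six. We determine this number exactly in high dimension: for every prime power $q$ and every $d\geq 10^4$, the design of points and hyperplanes of $\PG(d,q)$ satisfies
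\[
 \leg(\PG(d,q))=4 .
\]
We also show that every large symmetric design of order $n$ with at most $n^{3/2-\eps}$ points needs four or five colors. This covers all large Hadamard designs and all large projective spaces of dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetric $(v,k,\lambda)$-design} has $v$ points and $v$ blocks. Each block is a set of $k$ points, and any two blocks have $\lambda$ points in common. We always assume $1<k<v-1$, and we call $n=k-\lambda$ the \emph{order} of the design. The classical example is formed by the points and hyperplanes of the projective space $\PG(d,q)$, for which $v=1+q+\dots+q^d$ and $n=q^{d-1}$. The designs with $\lambda=1$ are the projective planes.

Suppose that the points are colored with $0,\dots,c-1$. The \emph{type} of a block $B$ is the vector $(y_0(B),\dots,y_{c-1}(B))$, where $y_t(B)$ counts the points of color $t$ in $B$. The coloring is \emph{legitimate} if distinct blocks have distinct types. We write $\leg(\cD)$ for the least number of colors in a legitimate coloring of a design $\cD$.

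\bigskip
Rosa asked how many colors are needed for a projective plane $\Pi$. Alon and F\"uredi \cite{AF} proved that
\begin{equation}\label{eq:AF}
 5\leq \leg(\Pi)\leq 8
\end{equation}
for all planes of large order, and conjectured that the truth is $6$ or $7$. Bissacot and Doin \cite{BD} lowered the order from which eight colors suffice, and showed that $42$ colors suffice for every plane. Recently Sziklai \cite{Sz} proved that
\begin{equation}\label{eq:Sz}
 \leg(\Pi)\leq 6
\end{equation}
for all planes of order at least $10^{50}$. Five colors are known to suffice for some infinite families of planes (see the discussion in \cite{Sz}), and the general case is open. Nagy and Weiner \cite{NW} considered legitimate colorings of linear hypergraphs with few edges.

\bigskip
We study Rosa's question for designs other than planes. We have found neither an explicit statement of it nor any bounds for it in this generality, so the natural benchmark is a uniformly random coloring. With $c$ colors, the expected number of pairs of blocks of equal type has order
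\begin{equation}\label{eq:random}
 v^2\,n^{-(c-1)/2}.
\end{equation}
Since $v\geq n$, this can tend to zero only when $c\geq 6$. Our main result gives the exact answer for projective spaces of high dimension over any finite field.

\begin{theorem}\label{thm:PG}
For every prime power $q$ and every $d\geq 10^4$, we have $\leg(\PG(d,q))=4$.
\end{theorem}

The threshold $10^4$ has not been optimized. With four colors the quantity \eqref{eq:random} is at least $\sqrt n$, and recoloring one point changes the types of $k$ blocks at once. Our construction therefore avoids random colorings. It prescribes the types exactly, modulo a power of $q$.

For designs without algebraic structure we determine the answer up to one color.

\begin{theorem}\label{thm:des}
For every $\eps>0$ there is $v_0$ such that the following holds for every symmetric design $\cD$ of order $n$ with $v\geq v_0$ points.
\begin{enumerate}
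\item If $v\leq n^{3/2-\eps}$, then $4\leq\leg(\cD)\leq 5$.
\item If $v\leq n^{2-\eps}$, then $\leg(\cD)\leq 6$. If moreover $v\geq n^{3/2+\eps}$, then $\leg(\cD)\geq 5$.
\end{enumerate}
\end{theorem}

Part (1) applies to $\PG(d,q)$ for all $d\geq4$, because then $v\leq 2n^{4/3}$. Planes have $v>n^2$ and are covered by neither theorem. In particular, we do not decide whether five colors suffice for every large plane, and for $4\leq d<10^4$ we do not decide between four and five.

\bigskip
Several ingredients come from earlier work. The lower bounds use the variance of intersection numbers, as do those of \cite{AF}. The plan of coloring at random and then separating the remaining pairs also appears in \cite{AF}. Encoding a hyperplane in the digits of a weighted point count is familiar from codes with many distinct weights \cite{SZSC,AN}, where points may be repeated. To remove the repetitions we add and delete subspaces modulo a power of $q$, a standard device in the theory of divisible codes (see \cite{KK}). Lemma~\ref{lm:product} is a local form of an argument of Linial and Radhakrishnan \cite{LR}.

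\bigskip
Section~\ref{sec:tools} collects notation and tools. Section~\ref{sec:alg} describes the recoloring algorithm, which is used in Section~\ref{sec:PG} to prove Theorem~\ref{thm:PG}. Section~\ref{sec:des} contains the proof of Theorem~\ref{thm:des}, and Section~\ref{sec:cor} gives two corollaries.

\section{Notation and tools}\label{sec:tools}

\subsection{Designs}
We use the standard facts \cite{BJL} that $\lambda(v-1)=k(k-1)$, that $v\geq 4n-1$, and that the incidence matrix $A$ satisfies $A^{T}A=nI+\lambda J$. Applying the last identity to the centered indicator vector of a point set $S$ gives
\begin{equation}\label{eq:var}
 \sum_B\Big(|B\cap S|-\frac{k|S|}{v}\Big)^2=n|S|\Big(1-\frac{|S|}{v}\Big).
\end{equation}

\begin{prop}\label{prop:lower}
Let $\cD$ be a symmetric design of order $n$ with $v$ points.
\begin{enumerate}
\item If $n\geq3$, then $\leg(\cD)\geq4$.
\item If $\cD$ has a legitimate $c$-coloring in which $c-1$ of the color classes have size at most $s$, then
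$v\leq 2\big(1+\sqrt{8cns/v}\,\big)^{c-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Consider a legitimate coloring with three, possibly empty, classes of densities $p_0,p_1,p_2$. Let $\bar y=k(p_0,p_1,p_2)$. By \eqref{eq:var},
\[
 \sum_B\|y(B)-\bar y\|^2=nv\sum_t p_t(1-p_t)\leq \tfrac23nv .
\]
The types are $v$ distinct points of the triangular lattice $\{y\in\mathbb Z^3:y_0+y_1+y_2=k\}$. Its Voronoi cells are regular hexagons of area $\sqrt3$ and circumradius $\sqrt{2/3}$. The integral of $\|z-\bar y\|^2$ over the cell centered at $y$ is therefore at most $\sqrt3(\|y-\bar y\|^2+2/3)$.

The union of our $v$ cells has area $\sqrt3\,v$. The integral over this union is at least the integral over the disc of the same area centered at $\bar y$, which equals $3v^2/(2\pi)$. Hence
\[
 v\leq\frac{4\pi}{3\sqrt3}(n+1)<2.42\,(n+1).
\]
For $n\geq3$ this contradicts $v\geq4n-1$.

(2) A type is determined by its coordinates in the $c-1$ small colors. By \eqref{eq:var} and Markov's inequality, for at least $v/2$ blocks all these coordinates are within $\sqrt{2cns/v}$ of their averages. It remains to count the integer points in this box.
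\end{proof}

\subsection{Subspaces}
Put $N=d+1$ and $V=\F_q^N$. All dimensions are vector space dimensions, so points are the subspaces of dimension $1$. A subspace of dimension $r$ has $\theta_r=(q^r-1)/(q-1)$ points. We write $|A|$ for the number of points of $A$, and $[\,\cdot\,]$ for the indicator of a statement. If $\dim A=r\geq1$ and $H$ is a hyperplane, then
\begin{equation}\label{eq:flat}
 |A\cap H|=\theta_{r-1}+q^{r-1}[A\subseteq H].
\end{equation}
A space of dimension $2e$ has a \emph{spread}, that is, a family of $q^e+1$ subspaces of dimension $e$ with pairwise trivial intersections. To obtain one, identify the space with $\F_{q^e}^2$ and take its one-dimensional $\F_{q^e}$-subspaces.

\subsection{Products of linear forms}
For a finite set $U$, let $R$ be the real polynomial ring in the variables $x_u$, $u\in U$, modulo all the squares $x_u^2$. The monomials $x^S=\prod_{u\in S}x_u$ form a basis of $R$. We say that $f\in R$ \emph{contains} $S$ if the coefficient of $x^S$ in $f$ is nonzero.

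\begin{lemma}\label{lm:product}
Let $f\in R$ be homogeneous and contain $S$. Let $\ell=\sum_{u\in T}\pm x_u$, and let $W\subseteq T\setminus S$ have size $|S\cap T|+1$. Then $\ell f$ contains a set $S'$ with
\[
 |S'|=|S|+1\qquad\text{and}\qquad S\setminus T\subseteq S'\subseteq S\cup W .
\]
\end{lemma}

\begin{proof}
After changing signs of variables we may assume that all coefficients of $\ell$ equal $1$. Set the variables outside $S\cup W$ to zero. Put $r=|S\cap T|$ and $Y=(S\cap T)\cup W$, so that $|Y|=2r+1$.

Expand $f$ in the variables of $S\setminus T$, and let $g$ be the coefficient of $x^{S\setminus T}$. This is a nonzero form of degree $r$ in the variables of $Y$. The coefficient of $x^{S\setminus T}$ in $\ell f$ is $Eg$, where $E$ denotes multiplication by $\sum_{u\in Y}x_u$.

Make the monomials orthonormal. Then $E^*x^I=\sum_{u\in I}x^{I\setminus\{u\}}$ for $I\subseteq Y$, and
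\[
 (E^*E-EE^*)x^I=(|Y|-2|I|)\,x^I .
\]
Thus $\|Eg\|^2=\|E^*g\|^2+\|g\|^2>0$, and any monomial of $Eg$ yields a suitable $S'$.
\end{proof}

We will also use the simplest case of the Combinatorial Nullstellensatz \cite{Alon}. If a real polynomial of degree $M$ has a nonzero coefficient at some squarefree monomial of degree $M$, then it does not vanish identically on $\{0,1\}^U$.

\section{Recoloring algorithm}\label{sec:alg}

The algorithm below turns weighted point sets into ordinary color classes. It preserves the hyperplane counts modulo $q^e$, up to sign and an additive constant.

Its input consists of a set $P$ of points, nonnegative integer weights $m_1,\dots,m_{c-1}$ on $P$, and a subspace $X$ of dimension $2e$ with a fixed spread. The input is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $X\cap(a+a')=0$ for all $a,a'\in P$, including $a=a'$;
\item[(A2)] $\sum_{t}\sum_{a\in P}m_t(a)\leq q^e$.
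\end{enumerate}

\begin{algorithm}[H]
\caption{$c$-coloring of $\PG(d,q)$}\label{alg}
give every point the color $0$\;
\For{$t=1,\dots,c-1$ and $a\in P$}{
  choose $m_t(a)$ members of the spread that have not been used before\;
  for each chosen $S$, give the color $t$ to all points of $a+S$ except $a$\;
}
\end{algorithm}

Condition (A2) ensures that unused members of the spread are always available.

\begin{prop}\label{prop:alg}
On an admissible input, Algorithm~\ref{alg} recolors at most $2q^{2e}$ points. There are constants $\gamma_1,\dots,\gamma_{c-1}$ such that for every hyperplane $H$ and every $t\geq1$,
\[
 y_t(H)\equiv\gamma_t-\sum_{a\in P\cap H}m_t(a)\pmod{q^e}.
\]
\end{prop}

\begin{proof}
We first check that no point is recolored twice. Suppose that a point is recolored both for $(a,S)$ and for $(a',S')$, where $S\neq S'$. It is then spanned by a vector $\alpha+\sigma=\alpha'+\sigma'$ with $\alpha\in a$, $\alpha'\in a'$ and nonzero $\sigma\in S$, $\sigma'\in S'$. The vector $\sigma-\sigma'=\alpha'-\alpha$ lies in $X\cap(a+a')$, so $\sigma=\sigma'$ by (A1). This contradicts $S\cap S'=0$.

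By (A1) each subspace $a+S$ has dimension $e+1$. The pair $(a,S)$ thus recolors $\theta_{e+1}-1\leq2q^e$ points, which with (A2) gives the first claim. By \eqref{eq:flat}, the number of these points that lie in $H$ is
\[
 \theta_e+q^e[a+S\subseteq H]-[a\subseteq H].
\]
Summing over the pairs used for color $t$ gives the congruence.
\end{proof}

\begin{prop}\label{prop:X}
If $P$ is nonempty and $q|P|^2q^{2e}\leq q^N$, then some subspace $X$ of dimension $2e$ satisfies {\rm(A1)}.
\end{prop}

\begin{proof}
The subspaces $a+a'$ together contain at most $|P|+\binom{|P|}{2}(q-1)\leq q|P|^2$ points. A given point lies in a uniformly random subspace of dimension $2e$ with probability $\theta_{2e}/\theta_N<q^{2e-N}$. The union bound finishes the proof.
\end{proof}

\section{Projective spaces}\label{sec:PG}

\subsection{Auxiliary claims}
To use the algorithm we need weights that identify every hyperplane and are supported on few points. Let $2\leq K\leq N$ and $b=\lceil N/K\rceil$. Fix a decomposition
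\[
 V=V_1\oplus\dots\oplus V_K,\qquad 1\leq\dim V_i\leq b .
\]
Let $P$ be the set of points that lie in $V_i+V_j$ for some $i<j$. Then
\begin{equation}\label{eq:P}
 |P|\leq K^2q^{2b}.
\end{equation}
Call a function of a hyperplane $H$ \emph{local} if, for some fixed $i<j$, it depends only on $H\cap(V_i+V_j)$.

\begin{prop}\label{prop:digits}
There are $N+\binom K2$ local functions with values in $\{0,\dots,q-1\}$ whose values together determine the hyperplane.
\end{prop}

\begin{proof}
Let $r=\dim V_i$. The intersection $H\cap V_i$ is either $V_i$ or one of its $\theta_r$ hyperplanes. Since $\theta_r+1\leq q^r$, it can be recorded by $r$ digits in base $q$. Over all $i$ this gives $N$ local functions.

Fix an ordered basis of each $V_i$, and write $H=\ker h$. If $h$ does not vanish on $V_i$, let $\mu_i$ be its first nonzero value on that basis. Otherwise put $\mu_i=0$. For $i<j$ record the element $\mu_i/\mu_j$ of $\F_q$ if $\mu_i\mu_j\neq0$, and record $0$ otherwise. The subspace $H\cap(V_i+V_j)$ determines the restriction of $h$ to $V_i+V_j$ up to a nonzero scalar, so this digit is local.

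The first $N$ digits tell us which $\mu_i$ are nonzero, and for each of them they determine $\mu_i^{-1}h|_{V_i}$. The other digits determine the ratios of the nonzero $\mu_i$. Hence $h$ is determined up to a scalar.
\end{proof}

\begin{prop}\label{prop:weights}
Let $f$ be a sum of integer-valued local functions. Then there are integer weights $m$ on $P$ and an integer $\gamma$ such that, for every hyperplane $H$,
\[
 \sum_{a\in P\cap H}m(a)=q^{2b}f(H)+\gamma .
\]
\end{prop}

\begin{proof}
By linearity we may assume that $f(H)=g(H\cap W)$ with $W=V_i+V_j$. Letting $A$ range over the hyperplanes of $W$, we have
\[
 f(H)=g(W)\,[W\subseteq H]+\sum_A g(A)\big([A\subseteq H]-[W\subseteq H]\big).
\]
It therefore suffices to treat $f(H)=[A\subseteq H]$ for a subspace $A\subseteq W$ of dimension $r$, where $1\leq r\leq 2b$. By \eqref{eq:flat}, the weight equal to $q^{2b-r+1}$ on the points of $A$ and to zero elsewhere has the required property.
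\end{proof}

\begin{prop}\label{prop:main}
Let $c\geq2$, and put
\[
 L=\left\lceil\frac{N+\binom K2}{c-1}\right\rceil,\qquad e=L+4b+\lceil\log_2(cK^2)\rceil .
\]
If
\begin{equation}\label{eq:room}
 2e+4b+4\log_2K+1\leq N,
\end{equation}
then $\PG(d,q)$ has a legitimate $c$-coloring in which at most $2q^{2e}$ points have a nonzero color.
\end{prop}

\begin{proof}
Split the digits of Proposition~\ref{prop:digits} into $c-1$ groups of size at most $L$. Let $f_t(H)\in[0,q^L)$ be the integer whose base $q$ expansion is the $t$-th group. Each $f_t$ is a sum of integer-valued local functions, and the vector $(f_1(H),\dots,f_{c-1}(H))$ determines $H$.

Apply Proposition~\ref{prop:weights} to $f_t$. Reduce the resulting weights modulo $q^{L+2b}$ to obtain weights $m_t$ with values in $[0,q^{L+2b})$. By \eqref{eq:P}, the total weight is at most $cK^2q^{L+4b}\leq q^e$, so (A2) holds. By \eqref{eq:P} and \eqref{eq:room},
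\[
 q|P|^2q^{2e}\leq K^4q^{2e+4b+1}\leq q^N ,
\]
so Proposition~\ref{prop:X} provides a subspace $X$ satisfying (A1).

Run Algorithm~\ref{alg}. Since $e\geq L+2b$, Proposition~\ref{prop:alg} gives constants $\gamma'_t$ with
\[
 y_t(H)\equiv\gamma'_t-q^{2b}f_t(H)\pmod{q^{L+2b}}
\]
for all $H$. Two hyperplanes of the same type therefore have the same values of $f_t$ modulo $q^L$. These values are then equal, and so the hyperplanes coincide.
\end{proof}

\subsection{Proof of Theorem \ref{thm:PG}}
The lower bound is Proposition~\ref{prop:lower}(1). For the upper bound take $c=4$ and $K=60$. Then
\[
 L\leq \frac N3+591,\qquad b\leq\frac N{60}+1,\qquad \lceil\log_2(cK^2)\rceil=14,
\]
and hence $e\leq 2N/5+609$. The left-hand side of \eqref{eq:room} is at most $13N/15+1247$, which is less than $N$ for $N>10^4$. Proposition~\ref{prop:main} gives a legitimate coloring with four colors. \qed

\section{Symmetric designs}\label{sec:des}

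The lower bounds of Theorem~\ref{thm:des} follow from Proposition~\ref{prop:lower}, where in part (2) we take $c=4$ and $s=v$. For the upper bounds, let $r\in\{3,4\}$ and suppose that
\[
 v\leq n^{r/2-\eps}.
\]
We will show that $r+2$ colors suffice. Throughout this section $\eps$ is fixed and $v\to\infty$.

Replacing all blocks by their complements changes neither the order nor the set of legitimate colorings, so we may assume $k\leq v/2$. Then
\begin{equation}\label{eq:par}
 \frac k2\leq n\leq k\qquad\text{and}\qquad\lambda\leq\frac{k^2}{v}.
\end{equation}

\subsection{The initial coloring}
Color the points independently and uniformly with $r+1$ colors, and let $U$ be the set of points of color $0$. A \emph{cluster} is a maximal family of blocks of the same type, and a \emph{tie} is a pair of distinct blocks in one cluster. Let $M$ be the number of ties, and put $\Delta=\lceil3/\eps\rceil$.

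\begin{prop}\label{prop:initial}
With probability tending to one, the following hold.
\begin{enumerate}
\item $M\leq v^2n^{-r/2}\log n$. In particular $M=o(v)$.
\item $|(B\triangle B')\cap U|\geq k/10$ for all distinct blocks $B,B'$.
\item If $v\geq n^{1.1}$, then every cluster has at most $\Delta$ blocks.
\end{enumerate}
\end{prop}

\begin{proof}
The color counts of $\Omega(n)$ independently colored points take any given value with probability $O(n^{-r/2})$. Conditioning on the colors outside $B\setminus B'$ shows that $\{B,B'\}$ is a tie with probability $O(n^{-r/2})$. Markov's inequality gives (1).

The set $B\triangle B'$ has $2n\geq k$ points, each of which lies in $U$ with probability at least $1/5$. Chernoff's inequality and a union bound over at most $n^4$ pairs give (2).

If $v\geq n^{1.1}$, then $\lambda=o(k)$ by \eqref{eq:par}. Among any $\Delta+1$ blocks, each therefore has at least $k/2$ points that belong to none of the others. Conditionally on the colors of all remaining points, the types of these blocks are independent, so they all agree with probability $O(n^{-r\Delta/2})$. The expected number of such families is
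\[
 O\big(v^{\Delta+1}n^{-r\Delta/2}\big)=O(vn^{-\eps\Delta})=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:des}}
Fix a coloring as in Proposition~\ref{prop:initial}. For $x\in\{0,1\}^U$, move the points $u$ with $x_u=1$ to one new color. Blocks that had different types still have different types. A tie $\{B,B'\}$ is broken exactly when the form
\[
 \ell_{B,B'}(x)=\sum_{u\in B\cap U}x_u-\sum_{u\in B'\cap U}x_u
\]
is nonzero. By the Nullstellensatz, it is enough to show that the product of all $M$ forms is nonzero in $R$.

We multiply by the forms one at a time, finishing each cluster before starting the next. We maintain a set $S$ contained in the current product, beginning with $S=\emptyset$. Always $|S|\leq M$. For the next tie $\{B,B'\}$, put $T=(B\triangle B')\cap U$. If we can choose a set $W\subseteq T\setminus S$ of size $|S\cap T|+1$, then Lemma~\ref{lm:product} supplies the next set $S$.

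\subsubsection{The case $v<n^{1.1}$}
Here $M\leq n^{0.7}\log n=o(k)$, while $|T|\geq k/10$. So a set $W$ exists at every step.

\subsubsection{The case $v\geq n^{1.1}$}
Now $M$ may exceed $k$, and we must keep $S$ from concentrating on a block that is still needed. Put $\eta=1/(100\Delta)$, and call a block \emph{heavy} if it has at least $\eta k$ points of the current set $S$. We maintain the following invariant:
\begin{equation}\label{eq:inv}
 |S\cap B''|\leq2\eta k\quad\text{for every block $B''$ whose cluster has not been started.}
\end{equation}

Let $\cC$ be the current cluster and $Z$ the union of its blocks. When $\cC$ was started, \eqref{eq:inv} gave $|S\cap Z|\leq2\Delta\eta k=k/50$. Each step within $\cC$ changes $S$ only inside $Z$ and increases its size by one. Consequently, at the current step,
\[
 |S\cap T|\leq k/50+\Delta^2 .
\]

Since $M=o(v)$, we have $k|S|/v\leq\eta k/2$. By \eqref{eq:var}, the number of heavy blocks is at most
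\[
 \frac{4n|S|}{\eta^2k^2}\leq\frac{4M}{\eta^2k}.
\]
A block outside $\cC$ meets $T$ in at most $2\lambda$ points. By \eqref{eq:par}, the heavy blocks outside $\cC$ therefore cover at most
\[
 \frac{8M\lambda}{\eta^2k}\leq\frac{8Mk}{\eta^2v}=o(k)
\]
points of $T$. As $|T|\geq k/10$, we can choose $W\subseteq T\setminus S$ of size $|S\cap T|+1$ that avoids all heavy blocks outside $\cC$.

The new set $S'$ lies in $S\cup W$. A heavy block outside $\cC$ gains no points. Any other block outside $\cC$ had fewer than $\eta k$ points of $S$, and it gains at most $2\lambda\leq\eta k$. Thus \eqref{eq:inv} is preserved.

\bigskip
In both cases the process runs through all the ties. The product is nonzero in $R$, and we obtain a legitimate coloring with $r+2$ colors. \qed

\section{Corollaries}\label{sec:cor}

\subsection{Colorings with one dominant color}
The coloring of Theorem~\ref{thm:PG} gives almost all points the same color. For $c\geq4$, let $s_c(d,q)$ be the least number of points outside the largest color class in a legitimate $c$-coloring of $\PG(d,q)$. Our construction attains the right exponent for every fixed $c$.

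\begin{corollary}
For fixed $c\geq4$ and $d\to\infty$, uniformly in $q$,
\[
 s_c(d,q)=q^{\,2d/(c-1)+O(d^{2/3})}.
\]
\end{corollary}

\begin{proof}
Take $K=\lceil N^{1/3}\rceil$ in Proposition~\ref{prop:main}. Then $b=O(N^{2/3})$ and $e=N/(c-1)+O(N^{2/3})$. Since $2/(c-1)\leq2/3$, condition \eqref{eq:room} holds for large $N$, and the upper bound follows.

Conversely, let $s=s_c(d,q)$. Since $n\leq v$ and $v\geq q^d$, Proposition~\ref{prop:lower}(2) gives $q^d\leq2(1+\sqrt{8cs})^{c-1}$. This is the lower bound.
\end{proof}

\subsection{Split weights of simplex codes}
The $q$-ary simplex code of dimension $N$ has one coordinate for each point of $\PG(N-1,q)$. Its nonzero codewords, taken up to scalar multiples, have the hyperplanes as their zero sets. All of them have the same Hamming weight. Given a partition of the coordinates, the \emph{split weight} of a codeword is the list of its weights on the parts. It carries the same information as the type of the corresponding hyperplane, so Theorem~\ref{thm:PG} can be restated as follows.

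\begin{corollary}
For every $q$ and every $N>10^4$, the coordinates of the $q$-ary simplex code of dimension $N$ can be partitioned into four parts so that the split weight determines each nonzero codeword up to a scalar multiple. No partition into three parts has this property.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AN}
T.~Alderson and A.~Neri, \emph{Maximum weight spectrum codes}, Adv. Math. Commun. 13 (2019), 101--119.

\bibitem{Alon}
N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. 8 (1999), 7--29.

\bibitem{AF}
N.~Alon and Z.~F\"uredi, \emph{Legitimate colorings of projective planes}, Graphs Combin. 5 (1989), 95--106.

\bibitem{BJL}
T.~Beth, D.~Jungnickel and H.~Lenz, \emph{Design Theory}, 2nd ed., Cambridge University Press, 1999.

\bibitem{BD}
R.~Bissacot and L.~Doin, \emph{Entropy compression method and legitimate colorings in projective planes}, arXiv:1710.06981.

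\bibitem{KK}
M.~Kiermaier and S.~Kurz, \emph{On the lengths of divisible codes}, IEEE Trans. Inform. Theory 66 (2020), 4051--4060.

\bibitem{LR}
N.~Linial and J.~Radhakrishnan, \emph{Essential covers of the cube by hyperplanes}, J. Combin. Theory Ser. A 109 (2005), 331--338.

\bibitem{NW}
Z.~L. Nagy and Zs.~Weiner, \emph{Balanced intersection size distributions in finite geometries and vector spaces}, arXiv:2605.23644.

\bibitem{SZSC}
M.~Shi, H.~Zhu, P.~Sol\'e and G.~D. Cohen, \emph{How many weights can a linear code have?}, Des. Codes Cryptogr. 87 (2019), 87--95.

\bibitem{Sz}
P.~Sziklai, \emph{Legitimate six-colorings of large projective planes and the Alon--F\"uredi conjecture}, arXiv:2612.36785.

\end{thebibliography}
\end{document}
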